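\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\brak}[1]{\langle #1 \rangle}

\begin{document}
\title[Counting resonances without a parametrix]{Counting resonances on geometrically
finite hyperbolic manifolds without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

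\begin{abstract}
We give a short proof of the Borthwick--Guillarmou bound for the number $N_X(R)$ of
resonances in a disk of radius $R$ on a geometrically finite manifold
$X=\Gamma\backslash\hh^{n+1}$, with cusps of any rank and holonomy. The parametrix is
replaced by a transfer operator built from a partition of unity near the limit set.
The resulting bound is stronger than the original one. Under the Diophantine condition
it reads $N_X(R)=\mc{O}(R^{n+1}\log R)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\hh^{n+1}$ be a smooth hyperbolic manifold which is geometrically
finite \cite{Bow} and of infinite volume. By a theorem of Guillarmou--Mazzeo \cite{GM},
the resolvent
\[
R_X(s):=(\Delta_X-s(n-s))^{-1}:L^2_{\rm comp}(X)\to L^2_{\rm loc}(X)
\]
continues meromorphically from $\re s>n/2$ to $\cc$. A pole $s_0$ is called a
\emph{resonance}, and its multiplicity $m(s_0)$ is the rank of the residue. We are
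concerned with the growth of
\[
N_X(R):=\sum_{|s_0-n/2|\le R}m(s_0).
\]

The bound $N_X(R)=\mc{O}(R^{n+1})$ is due to Guillop\'e--Zworski \cite{GZa} for surfaces
and to Patterson--Perry \cite{PP} for convex co-compact groups. For conformally compact
manifolds of constant curvature near infinity it was obtained by Borthwick \cite{Bor},
following Guillop\'e--Zworski \cite{GZb} and Cuevas--Vodev \cite{CV}. Cusps of
non-maximal rank are harder. Guillarmou \cite{Gui} proved $\mc{O}(R^{n+2})$ when they are
rational, and Borthwick--Guillarmou \cite{BG} treated the general case. We know of no
other proof of their theorem.

\bigbreak
The bound of \cite{BG} involves the holonomy of the cusps. In suitable coordinates
$(x,y,z)\in\rr^+\times\rr^{n-k}\times\rr^k$, the group of a cusp of rank $k\in[1,n]$ has
a subgroup $\Gamma^c$ of finite index consisting of the maps
\begin{equation}\label{gv}
g_v(x,y,z)=(x,A_vy,z+v),\qquad v\in V,
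\end{equation}
where $V\subset\rr^k$ is a lattice and $v\mapsto A_v\in{\rm SO}(n-k)$ is a homomorphism.
Fix any such subgroup for each cusp. We call $\omega\in\rr^k$ a \emph{frequency of degree
$m$} if some harmonic polynomial $h\ne0$ on $\rr^{n-k}$, homogeneous of degree $m$,
satisfies $h\circ A_v=e^{i\omega\cdot v}h$ for all $v\in V$. The lengths $|\omega|$ are
the numbers denoted $b_I$ in \cite{BG}. As there, put
\begin{equation}\label{Lambda}
\Lambda_{\Gamma^c}(u):=2\brak{u}\log\brak{u}
+\sup\Big[2(u-m)\log\frac1{|\omega|}-2m\log m\Big],\qquad \brak{u}:=\sqrt{1+|u|^2},
\end{equation}
the supremum being over $1\le m\le u$ and the nonzero frequencies $\omega$ of degree $m$.
Let $\Lambda_X$ be the maximum of these functions over the cusps. The supremum is omitted
if it is empty or if there is no cusp. To keep our bounds positive for small $u$ we read
$\Lambda_X$ as $\max(\Lambda_X,1)$, which changes nothing for large $u$. A cusp satisfies
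the \emph{Diophantine condition} if its nonzero frequencies of degree $m\ge1$ obey
$|\omega|\ge cm^{-\nu}$ for some $c>0$, $\nu\geq 0$. In that case
$\Lambda_{\Gamma^c}(u)=\mc{O}(u\log u)$.

\begin{theorem}\label{main}
Let $X=\Gamma\backslash\hh^{n+1}$ be a geometrically finite hyperbolic manifold of
infinite volume. There are constants $C,C'$ such that, for all $R>1$,
\[
N_X(R)\le C R^n\Lambda_X(2R)\le C'\,\frac{\Lambda_X(2R)^{n+2}}{R}.
\]
If every cusp satisfies the Diophantine condition, then $N_X(R)=\mc{O}(R^{n+1}\log R)$ as
$R\to\infty$.
\end{theorem}

The bound by $\Lambda_X(2R)^{n+2}/R$ is \cite[Theorem 1.1]{BG}. It gives
$\mc{O}(R^{n+1}(\log R)^{n+2})$ in the Diophantine case. Its proof in \cite{BG} goes
through parametrices of high order in two kinds of model neighbourhoods, the spectral
resolution of the model cusp, uniform Bessel function estimates, and a second parametrix
which lowers the dimension in the singular value estimates. That method also applies to
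compactly supported perturbations of the metric. Ours uses the group, and does not.

We work instead with the series
$\Theta_s\phi=\sum_{\gamma\in\Gamma}|\gamma'|^s\,\phi\circ\gamma$ on the boundary. Cut
$\phi$ into small pieces near the limit set, and magnify each piece by an element of
$\Gamma$. This does not change $\Theta_s\phi$, so that
\[
\Theta_s(1-T_s)=\text{a finite sum},
\]
where $T_s$ is a sum of weighted compositions with contractions. On $C^N$ functions, with
$N$ proportional to $R$, Taylor's formula shows that $T_s$ is small on a subspace of
codimension $\mc{O}(R^n)$. On a complement the crude bound $e^{C\Lambda_X(2R)}$ is
enough, and this follows from Poisson summation. The resonances are then counted by the
zeros of the determinant of a matrix of size $\mc{O}(R^n)$.

Several ingredients are borrowed. The series $\Theta_s$ is the push-down of Bunke--Olbrich
\cite{BO}, who continued it meromorphically by scattering theory; letting $\Gamma$ act on
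a sphere of higher dimension is also a device they use. Covers of the limit set by sets on
which $\Gamma$ expands appear in Sullivan \cite{Sul}. Sums of weighted contractions acting
on $C^N$ were studied by Ruelle \cite{Rue}; see Fried \cite{Fri} and J\'ez\'equel
\cite{Jez} for growth estimates of determinants of transfer operators. The subtraction of a
Taylor polynomial at a parabolic point goes back to Mayer \cite{May}; see \cite{FP} for
twisted versions. From \cite{GZb,BG} we take the use of quasi-analytic cutoffs, the
off-centre disk in Jensen's formula, and the bookkeeping of gamma factors and ranks in
\S\ref{res.sec}--\ref{proof.sec}. The suggestion that transfer operators might give better
estimates is made in \cite{BG}, for the Selberg zeta function. No result from these papers
is used in the proof, apart from the formula for the resolvent of $\hh^{n+1}$.

Section \ref{setup.sec} collects the geometric facts and fixes the function space. The
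operator $T_s$ is constructed in \S\ref{T.sec}, and its cusp terms are continued in
\S\ref{cusp.sec}. The determinant estimate and the proof of Theorem~\ref{main} occupy
\S\ref{global.sec}. The Appendix contains the one lattice sum estimate that we need.

\section{Geometry and setup}\label{setup.sec}

We use the half-space model $\hh^{n+1}=\rr^+_x\times\rr^n_y$, in which
$\Delta=-(x\pl_x)^2+nx\pl_x+x^2\Delta_y$. Isometries act as M\"obius maps of
$\rr^{n+1}\cup\{\infty\}$ preserving $\rr^n\cup\{\infty\}$. We write $j_\gamma=|\gamma'|$
for the Euclidean conformal factor. If $w=(x,y)$, $\xi\in\rr^n$, and
$P(w,\xi):=x/(x^2+|y-\xi|^2)$ is the Poisson kernel, then
\begin{equation}\label{equiv}
x(\gamma w)=j_\gamma(w)\,x(w),\qquad P(\gamma^{-1}w,\xi)=j_\gamma(\xi)P(w,\gamma\xi).
\end{equation}

Let $L$ be the limit set of $\Gamma$ and $\Omega$ its complement in
$\rr^n\cup\{\infty\}$. Since the volume is infinite, $\Omega\neq\emptyset$, and we
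conjugate $\Gamma$ so that $\infty\in\Omega$. Then $L$ is a compact subset of $\rr^n$. No
$\gamma\ne1$ fixes $\infty$, so each is the inversion centred at $\gamma^{-1}\infty$
followed by a similarity, and
\begin{equation}\label{jform}
j_\gamma(\xi)=c_\gamma|\xi-\gamma^{-1}\infty|^{-2}.
\end{equation}

Geometric finiteness is used through the definitions GF1 and GF2 of \cite{Bow}, by which
each $p\in L$ is of one of the following two types.
\begin{itemize}
\item \emph{Conical.} A sequence of orbit points $\gamma_i^{-1}w$ tends to $p$ at bounded
distance from a geodesic. Then $P(\gamma_i^{-1}w,p)\to\infty$, so
$j_{\gamma_i}(p)\to\infty$ by \eqref{equiv}.
\item \emph{Parabolic.} There is an isometry $\kappa$ with $\kappa p=\infty$ such that
$\gamma_v:=\kappa^{-1}g_v\kappa\in\Gamma$, where $\{g_v\}$ is one of the groups
\eqref{gv}. For large $t$ the regions $\kappa^{-1}\{x^2+|y|^2\ge t^2\}$ lie in
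$\hh^{n+1}\cup\Omega$, and their images in $\Gamma\backslash(\hh^{n+1}\cup\Omega)$ leave
every compact set as $t\to\infty$.
\end{itemize}

\subsection{Poincar\'e series}
We treat two cases at once. Either $d=n$ and $K$ is a compact subset of
$\Omega\setminus\Gamma\infty$, or $d=n+1$ and $K$ is a compact subset of $\hh^{n+1}$. The
first case will give the count, and the second will be used only qualitatively. When
$d=n+1$ we regard $x$ in \eqref{gv} as one more $y$ variable, so that in both cases
$g_v(y,z)=(A_vy,z+v)$ on $\rr^d$.

The set $L\cup\Gamma K$ is compact in $\rr^d$. Let $B$ be a closed ball containing it in
its interior, and define
\[
\Theta_s:C(B)\to C(K),\qquad \Theta_s\phi:=\sum_{\gamma\in\Gamma}j_\gamma^s\,\phi\circ\gamma .
\]
This converges absolutely and uniformly for $\re s\ge d$. Indeed, for a small neighbourhood
$K'$ of $K$ we have $\sup_Kj_\gamma^d\le C\operatorname{vol}(\gamma K')$ by \eqref{jform},
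and the sets $\gamma K'$ have bounded union and bounded overlap.

\subsection{Notations and parameters}
The radius $R$ is always assumed large. We set
\[
N:=\lceil aR\rceil,\qquad D_R:=\{s\in\cc;\ |s-N|<N+\tfrac32R\},\qquad
q(s):=\prod_{l=-d}^{4N}(2s+l).
\]
The constant $a\ge4$ will be fixed in Proposition~\ref{small}, after a small constant
$r>0$ has been fixed in Lemma~\ref{term}. On $D_R$ we have $\re s\ge-\frac32R$ and
$|s|\le3N$. Positive constants $C,c$ may depend on $\Gamma$ and $K$, and on $r$ and $a$
once these are fixed, but never on $R$, $N$ or $s$. For $\eta\in\cc^d$ we write $|\eta|$
for the Hermitian norm and $\eta^2:=\sum\eta_i^2$.

Only two properties of $\Lambda_X$ are needed: for large $u$,
\begin{equation}\label{Lprop}
u\log u\le\Lambda_X(u),\qquad |\omega|^{-2(u-m)}\le e^{\Lambda_X(u)}
\end{equation}
for every nonzero frequency $\omega$ of degree $m\le u$. The first holds because the
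supremum in \eqref{Lambda} is at least $-Cu$. The second follows from \eqref{Lambda} if
$m\ge1$. If $m=0$ it follows from the first, since then $|\omega|\geq c$. In particular
$N^{N}\le e^{C\Lambda_X(2R)}$.

\subsection{Norms and cutoffs}
Let $\cB:=C^N(B)$, with the norm
\[
\norm{\phi}:=\sup_{\xi\in B}\,\max_{|\alpha|\le N}\ r^{|\alpha|}\,|\pl^\alpha\phi(\xi)|/\alpha!,
\]
and let $\dd:=\{h\in\cc^d;\ \max|h_i|<r\}$. A holomorphic function $F$ on $\dd$
\emph{represents} $\phi$ at $\xi$ if $\pl^\alpha F(0)=\pl^\alpha\phi(\xi)$ for
$|\alpha|\le N$. By Cauchy's inequalities, $\norm{\phi}\le M$ as soon as $\phi$ has at
each point a representative bounded by $M$. If the representatives are only defined on a
polydisk of smaller fixed radius, we still get $\norm{\phi}\le C^NM$.

Conversely, $\phi$ is represented at $\xi\in B$ by its Taylor polynomial
$\phi_{[\xi]}(h):=\sum_{|\alpha|\le N}\pl^\alpha\phi(\xi)h^\alpha/\alpha!$, and
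\begin{equation}\label{tay1}
|\phi_{[\xi]}(h)|\le(N+1)^d\norm{\phi},\qquad h\in\dd.
\end{equation}
Call $\phi$ \emph{flat} at $p\in B$ if its derivatives of order $<N$ vanish there. With
$e:=\xi-p$, Taylor's formula then bounds $|\pl^\alpha\phi(\xi)|$ by the sum of
$\sup|\pl^\beta\phi|\,|e^{\beta-\alpha}|/(\beta-\alpha)!$ over $\beta\ge\alpha$,
$|\beta|=N$. The binomial theorem gives
\begin{equation}\label{tay2}
|\phi_{[\xi]}(h)|\le\sum_{|\beta|=N}\frac{\sup|\pl^\beta\phi|}{\beta!}\prod_i(|e_i|+|h_i|)^{\beta_i}
\le(N+1)^d\Big(\frac{|\xi-p|+|h|}{r}\Big)^N\norm{\phi}.
\end{equation}

Our cutoffs are those of \cite[Theorem 1.4.2]{Hor}. Fix a smooth radial probability
density supported in the unit ball. Rescale it to the ball of radius $\eps/N$, and let
$\mu_\eps$ be the $N$-th convolution power of the result. This is a radial probability
density supported in the ball of radius $\eps$. Putting each derivative on a different
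factor gives $\norm{\pl^\alpha\mu_\eps}_{L^1}\le(CN/\eps)^{|\alpha|}$ for $|\alpha|\le N$.

By a \emph{cutoff} we mean a function $(1_E*\mu_\eps)\circ\kappa$ supported in a fixed
compact subset of $\rr^d$, where the bounded Borel set $E$, the number $\eps$ and the
M\"obius map $\kappa$ do not depend on $N$. The Taylor polynomials of $1_E*\mu_\eps$ are
bounded by $e^{CN|h|}$. Substituting $\kappa(\xi+h)-\kappa\xi$ for $h$, we see that for
small $r$
\begin{equation}\label{cutoff}
\text{a cutoff has at each point a representative bounded by }e^{CNr},
\end{equation}
with $C$ independent of $r$.

\section{Transfer operator construction}\label{T.sec}

\subsection{Contractions near the limit set}

\begin{lemma}\label{branch}
For each $p\in L$ there are an open ball $U_p\subset B$ centred at $p$, a compact set
$W_p\subset\rr^d$, a set $G_p\subset\Gamma$ and numbers $\lambda_\gamma\ge1$ with
$\sum_{\gamma\in G_p}\lambda_\gamma^{-d-1}<\infty$, all independent of $N$, and a cutoff
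$\psi_p$ supported in $W_p$, such that
\begin{equation}\label{psisum}
\sum_{\gamma\in G_p}\psi_p\circ\gamma^{-1}=1\quad\text{on }U_p\cap\Gamma K.
\end{equation}
Moreover, uniformly for $\gamma\in G_p$ and $\xi\in W_p$,
\begin{equation}\label{brest}
j_\gamma(\xi)\le\frac1{16d},\qquad j_\gamma(\xi)\asymp\lambda_\gamma^{-2},\qquad
|\gamma\xi-p|\le\frac{C}{\lambda_\gamma},\qquad |\xi-\gamma^{-1}\infty|\ge c.
\end{equation}
\end{lemma}

\begin{proof}
If $p$ is conical, choose $\gamma$ with $j_\gamma(\gamma^{-1}p)<1/(16d)$, and put
$G_p:=\{\gamma\}$, $\lambda_\gamma:=1$. Take for $W_p$ a small closed ball about
$\gamma^{-1}p$, for $\psi_p$ a cutoff equal to $1$ on a smaller concentric ball, and take
$U_p$ small.

If $p$ is parabolic, then $\kappa\Gamma K\subset\{|y|\le t\}$ for some $t$. Let $E$ be the
product of $\{|y|\le t+1\}$ with a fundamental parallelepiped of $V$. We choose the latter
so far out that the closed $1$-neighbourhood $E'$ of $E$ does not contain $\kappa\infty$.
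Put $W_p:=\kappa^{-1}E'$, a compact subset of $\rr^d\setminus\{p\}$, and
$\psi_p:=(1_E*\mu_1)\circ\kappa$. The sets $g_vE$ tile $\{|y|\le t+1\}$ and $\mu_1$ is
radial. Hence $\sum_{v\in V}\psi_p\circ\gamma_v^{-1}=1$ on $\Gamma K$.

For $\xi\in W_p$ and large $|v|$ we have $|\kappa\gamma_v\xi|=|g_v\kappa\xi|\asymp|v|$. As
$\kappa$ is the inversion centred at $p$ followed by a similarity,
\[
|\gamma_v\xi-p|\asymp|v|^{-1},\qquad
j_{\gamma_v}(\xi)=j_\kappa(\xi)/j_\kappa(\gamma_v\xi)\asymp|v|^{-2}.
\]
Also $\gamma_v^{-1}\infty\to p\notin W_p$. So \eqref{brest} holds with
$G_p:=\{\gamma_v;\ |v|\ge v_0\}$ and $\lambda_{\gamma_v}:=|v|$, if $v_0$ is large. Finally
take $U_p$ disjoint from the finitely many sets $\gamma_vW_p$ with $|v|<v_0$.
\end{proof}

Choose a finite set $L_0\subset L$ such that the concentric balls $\frac12U_p$,
$p\in L_0$, cover $L$. Partition their union into Borel sets $E_p\subset\frac12U_p$, with
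$E_p$ a neighbourhood of $p$. For a small fixed $\eps$ put
\[
\chi_p:=1_{E_p}*\mu_\eps,\qquad \chi_0:=1-\sum_{p\in L_0}\chi_p .
\]
Then $\chi_p$ is supported in $U_p$ and equals $1$ near $p$, and $\chi_0$ vanishes near
$L$, on neighbourhoods independent of $N$. The transfer operator is
\begin{equation}\label{Tdef}
T_s:=\sum_{p\in L_0}T_s^p,\qquad T_s^p:=\sum_{\gamma\in G_p}T_s^{p,\gamma},\qquad
T_s^{p,\gamma}\phi:=\psi_p\,j_\gamma^s\,(\chi_p\phi)\circ\gamma .
\end{equation}

By the chain rule, $\Theta_s(j_\gamma^s\,\phi\circ\gamma)=\Theta_s\phi$ for
$\gamma\in\Gamma$. Therefore
$\Theta_sT_s^{p,\gamma}\phi=\Theta_s((\psi_p\circ\gamma^{-1})\chi_p\phi)$. The cutoffs are
nonnegative, so we may sum this using \eqref{psisum}, and we obtain the basic identity
\begin{equation}\label{basic}
\Theta_s(1-T_s)\phi=\Theta_s(\chi_0\phi),\qquad \re s>d.
\end{equation}
Only finitely many of the sets $\gamma K$ meet $\supp\chi_0$. Thus the right side is a
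finite sum, and is entire in $s$.

\subsection{Norm estimates}
Each $T_s^{p,\gamma}$ is an entire family of bounded operators on $\cB$.

\begin{lemma}\label{term}
We can fix $r$, independently of $a$, so that for $s\in D_R$, $p\in L_0$ and
$\gamma\in G_p$,
\[
\norm{T_s^{p,\gamma}\phi}\le2^N\sup\big\{j_\gamma(\xi)^{\re s}\,|\phi_{[\gamma\xi]}(h')|;\
\xi\in W_p\cap\gamma^{-1}B,\ |h'|\le2dr j_\gamma(\xi)\big\}.
\]
In this supremum $|h'|\le r/8$.
\end{lemma}

\begin{proof}
The inversion $\eta\mapsto\eta/\eta^2$ and its conformal factor $1/\eta^2$ are homogeneous,
and holomorphic near the real unit sphere. Since $|\xi-\gamma^{-1}\infty|\ge c$, it follows
that for small $r$ the functions $\gamma$ and $j_\gamma$ are holomorphic on $\xi+\dd$, with
\[
|\gamma(\xi+h)-\gamma\xi|\le2j_\gamma(\xi)|h|,\qquad
\Big|\log\frac{j_\gamma(\xi+h)}{j_\gamma(\xi)}\Big|\le Cr,
\]
uniformly in $\gamma\in G_p$ and $\xi\in W_p$. Put $h':=\gamma(\xi+h)-\gamma\xi$. Let
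$\tilde\psi$ and $\tilde\chi$ represent $\psi_p$ at $\xi$ and $\chi_p$ at $\gamma\xi$, as
in \eqref{cutoff}. The function $T_s^{p,\gamma}\phi$ is supported in
$W_p\cap\gamma^{-1}B$, and at a point $\xi$ of this set it is represented by
\[
\tilde\psi(h)\,j_\gamma(\xi+h)^s\,\tilde\chi(h')\,\phi_{[\gamma\xi]}(h').
\]
As $|s|\le3N$, the product of the first three factors is at most
$e^{CNr}j_\gamma(\xi)^{\re s}$ in modulus. Fix $r$ so that $e^{Cr}\le2$.
\end{proof}

Let $Z\subset B$ be a fixed finite set which contains $L_0$ and comes within $r/8$ of every
point of $B$. The functions which are flat at each point of $Z$ form a closed subspace
$\cB_0\subset\cB$, of codimension
\[
J\le CN^d .
\]

\begin{prop}\label{small}
We can fix $a$ so that the following hold for $s\in D_R$, with uniform convergence in $s$.
\begin{enumerate}
\item[(i)] The series \eqref{Tdef} converges on $\cB$ if $\re s\geq d$. At the centre
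$s=N$ of $D_R$ we have $\norm{T_N}\le2^{-N/2}$.
\item[(ii)] The series for $T_s^p$ converges on the functions flat at $p$, where it has
norm at most $C^N$.
\item[(iii)] $\norm{T_s\phi}\le2^{-N/2}\norm{\phi}$ for $\phi\in\cB_0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{term} and \eqref{tay1},
\begin{equation}\label{single}
\norm{T_s^{p,\gamma}}\le(N+1)^d\,2^N\sup_{W_p}j_\gamma^{\re s}.
\end{equation}
Now \eqref{brest} gives $j_\gamma^d\leq C\lambda_\gamma^{-2d}$ and
$j_\gamma^N\le16^{d-N}j_\gamma^d$, and (i) follows.

For all $s\in D_R$ we have $j_\gamma^{\re s}\le(C\lambda_\gamma)^{3R}$ on $W_p$. If $\phi$
is flat at $p$, then Lemma~\ref{term}, \eqref{tay2} and \eqref{brest} give
\begin{equation}\label{flatterm}
\norm{T_s^{p,\gamma}\phi}\le(N+1)^d\,2^N(C\lambda_\gamma)^{3R}\,(C/\lambda_\gamma)^N\norm{\phi}.
\end{equation}
This proves (ii), because $N-3R\ge d+1$.

If $\phi\in\cB_0$, we may also apply \eqref{tay2} with the point of $Z$ nearest to
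$\gamma\xi$. The factor $(C/\lambda_\gamma)^N$ in \eqref{flatterm} can then be replaced by
$4^{-N}$, and hence by the weighted geometric mean $4^{4R-N}(C/\lambda_\gamma)^{4R}$ of the
two. Summing over $p$ and $\gamma$,
\[
\norm{T_s\phi}\le(N+1)^d\,2^{-N}C^R\norm{\phi},
\]
with $C$ independent of $a$. Fix $a$ so that $C\le2^{a/4}$. Then (iii) holds for large $R$.
\end{proof}

\section{Continuation of the cusp terms}\label{cusp.sec}

Outside $\cB_0$ a rough bound suffices. This is the only step which involves the holonomy.

\begin{prop}\label{crude}
The family $q(s)T_s:\cB\to\cB$ extends holomorphically to $D_R$, and there
\[
\norm{q(s)T_s}\le e^{C\Lambda_X(2R)}.
\]
\end{prop}

\begin{proof}
We have $|q|\le N^{CN}\leq e^{C\Lambda_X(2R)}$. By \eqref{single}, any fixed term
$T_s^{p,\gamma}$ has norm at most $C^N$. So we need only consider $T_s^p$ with $p$
parabolic. The plan is to subtract from $\phi$ its Taylor expansion at $p$, written in a
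basis adapted to the cusp.

Take unitary linear coordinates on the complexified $y$ space which diagonalize all the
$A_v$. In this proof and in the Appendix, monomials on $\cc^d$ are formed from these
coordinates and $z$. Define
\[
\rho(\xi):=\frac{j_\kappa(\xi)}{1+|\kappa\xi|^2},\qquad
\tau(\xi):=\frac{\kappa\xi}{1+|\kappa\xi|^2},\qquad
e_\alpha(s):=\rho^s\tau^\alpha\quad(|\alpha|<N).
\]
The functions $\rho$ and $\tau$ do not change if $\kappa$ is replaced by the M\"obius map
$\kappa/|\kappa|^2$, which sends $p$ to $0$. Hence both are real analytic on all of
$\rr^d$, $\rho$ is positive, and $\tau$ is a local coordinate centred at $p$. In particular
$\norm{e_\alpha(s)}\le C^N$.

Given $\phi\in\cB$, let $c_\alpha(s)$ be the Taylor coefficients of
$(\rho^{-s}\phi)\circ\tau^{-1}$ at $0$. They are entire in $s$ and linear in $\phi$. They
do not change if $\phi$ is replaced by its Taylor polynomial at $p$, so \eqref{tay1} and
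Cauchy's inequalities give $|c_\alpha(s)|\le C^N\norm{\phi}$. The function
$\phi-\sum_{|\alpha|<N}c_\alpha(s)e_\alpha(s)$ is flat at $p$ and has norm at most
$C^N\norm{\phi}$, so it is covered by Proposition~\ref{small}(ii).

It remains to treat $T_s^pe_\alpha(s)$. Set
\begin{equation}\label{zeta}
E_\alpha(s,\eta):=(1+\eta^2)^{-s-|\alpha|}\eta^\alpha,\qquad
\zeta_\alpha(s,\eta):=\sum_{v\in V}E_\alpha(s,g_v\eta).
\end{equation}
From $\kappa\gamma_v=g_v\kappa$ and the chain rule,
\[
j_{\gamma_v}(\xi)^s\,e_\alpha(s)(\gamma_v\xi)=j_\kappa(\xi)^sE_\alpha(s,g_v\kappa\xi).
\]
Moreover $\chi_p=1$ on $\gamma_vW_p$ for $v$ outside a fixed finite set. Hence, for
$\re s>d$,
\[
T_s^pe_\alpha(s)-\psi_p\,j_\kappa^s\,\zeta_\alpha(s,\kappa\,\cdot)
\]
is the sum of a bounded number of terms $T_s^{p,\gamma_v}e_\alpha(s)$ and
$-\psi_pj_\kappa^sE_\alpha(s,g_v\kappa\,\cdot)$, with $v$ bounded. Each of these is entire,
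with norm at most $C^N$ on $D_R$. Finally, by Lemma~\ref{lattice}, the function
$q(s)j_\kappa(\xi)^s\zeta_\alpha(s,\kappa\xi)$ is holomorphic and bounded by
$e^{C\Lambda_X(2R)}$ for $s\in D_R$ and $\xi$ in a fixed complex neighbourhood of $W_p$. By
\eqref{cutoff}, its product with $\psi_p$ satisfies a bound of the same form in $\cB$.
\end{proof}

\section{Global estimates}\label{global.sec}

\subsection{Determinant estimates}

\begin{prop}\label{det}
The family $\Theta_s:\cB\to C(K)$ extends meromorphically to $D_R$. There is a holomorphic
$J\times J$ matrix $M(s)$ on $D_R$ with the following properties.
\begin{enumerate}
\item[(i)] $\det M$ has at most $CR^d\Lambda_X(2R)$ zeros in $|s-N|\le N+R$, counted with
multiplicity.
\item[(ii)] Among the germs at $s_0\in D_R$ of holomorphic functions $\phi(s)\in\cB$, those
for which $\Theta_s\phi(s)$ is holomorphic at $s_0$ form a subspace of codimension at most
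$\ord_{s_0}\det M$.
\end{enumerate}
\end{prop}

\begin{proof}
By Auerbach's lemma, the $J$-dimensional normed space $\cB/\cB_0$ has a basis of unit
vectors whose dual basis also consists of unit vectors. Lift the basis to vectors of norm
at most $2$. Giving $\cc^J$ the maximum norm, we obtain maps $\Pi:\cB\to\cc^J$ and
$\iota:\cc^J\to\cB$ such that $\norm{\Pi}\le1$, $\norm{\iota}\le2J$, and $1-\iota\Pi$ maps
into $\cB_0$. By Proposition~\ref{small}, $S_s:=T_s(1-\iota\Pi)$ is holomorphic on $D_R$,
with $\norm{S_s}\le(1+2J)2^{-N/2}\le\frac12$. Put
\[
H_s:=(1-S_s)^{-1}q(s)T_s\,\iota,\qquad M(s):=q(s)-\Pi H_s .
\]
Both are holomorphic on $D_R$ by Proposition~\ref{crude}, and
\[
\log|\det M(s)|\le J\log\norm{M(s)}\le CJ\Lambda_X(2R).
\]
At the centre, $q(N)\ge1$ and $\norm{\Pi H_N}\le4J2^{-N/2}q(N)\le q(N)/2$, so
$|\det M(N)|\ge2^{-J}$. The ratio of the radii $N+\frac32R$ and $N+R$ is at least $1+c$.
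Jensen's formula now gives (i).

We have $1-T_s=(1-S_s)(1-q(s)^{-1}H_s\Pi)$, and the second factor has inverse
$1+H_sM(s)^{-1}\Pi$. Thus \eqref{basic} yields
\[
\Theta_s=\Theta_s\chi_0\,\big(1+H_sM(s)^{-1}\Pi\big)(1-S_s)^{-1},
\]
where $\Theta_s\chi_0$ is entire. This is the meromorphic continuation.

Let $\mathfrak O$ be the ring of germs of holomorphic functions at $s_0$. The last formula
shows that $\Theta_s\phi(s)$ is holomorphic at $s_0$ whenever
$\Pi(1-S_s)^{-1}\phi(s)\in M\mathfrak O^J$. By the Smith normal form, $M\mathfrak O^J$ has
codimension $\ord_{s_0}\det M$ in $\mathfrak O^J$. This proves (ii).
\end{proof}

Since $D_R$ contains $\{|s|\le R\}$, it follows that $\Theta_s$, acting on smooth
functions, is meromorphic on all of $\cc$.

\subsection{From the boundary to the resolvent}\label{res.sec}
Write $w=(x,y)$, $w'=(x',y')$ and $Q:=x^2+x'^2+(y-y')^2$. The resolvent of $\hh^{n+1}$ has
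kernel $R_0(s;w,w')=(xx')^sG_s(w,w')$, where
\begin{equation}\label{R0}
G_s(w,w')=\frac1{2\pi^{n/2}}\sum_{l\ge0}
\frac{\Gamma(s+2l)}{l!\,\Gamma(s-\frac n2+1+l)}\,\frac{(xx')^{2l}}{Q^{s+2l}},
\end{equation}
and the series converges for $|2xx'/Q|<1$; see \cite[Lemma 2.1]{GZb}.

Every function in $C_0^\infty(X)$ has the form $f^\Gamma:=\sum_\gamma f\circ\gamma$ with
$f\in C_0^\infty(\hh^{n+1})$. For $\re s>n+1$ the method of images gives
\begin{equation}\label{images}
R_X(s)f^\Gamma(w')=\sum_{\gamma\in\Gamma}\int R_0(s;\gamma w,w')f(w)\,dw,
\end{equation}
where $dw$ is the hyperbolic volume. To $f$ we attach the entire family
\[
\phi_f(s):=\int P(w,\cdot)^sf(w)\,dw\in C^\infty(\rr^n).
\]
Fix a closed ball $K_0\subset\Omega\setminus\Gamma\infty$, with centre $\xi_0$. From now on
$\Theta_s^\pl$ denotes the series $\Theta_s$ for $d=n$ and $K=K_0$.

\begin{lemma}\label{link}
If $\Gamma(s)\Theta_s^\pl\phi_f(s)$ is holomorphic at $s_0\in\cc$, then so is
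$R_X(s)f^\Gamma$.
\end{lemma}

\begin{proof}
We first show that $u_s:=x^{-s}R_X(s)f^\Gamma$ is analytic across the boundary at
$w_0:=(0,\xi_0)$. Take $d=n+1$ and $K=\supp f$. Let $\theta\in C_0^\infty(\rr^{n+1})$ equal
$1$ on $L\cup\Gamma K$ and vanish near $w_0$. By \eqref{images} and \eqref{equiv}, for $w'$
near $w_0$ and $\re s>n+1$,
\[
u_s(w')=\int x^sf(w)\,\Theta_s\big[\theta\,G_s(\cdot,w')\big](w)\,dw .
\]
By \eqref{R0}, $\theta\,G_s(\cdot,w')/\Gamma(s)\in C_0^\infty(\rr^{n+1})$ is even in $x'$,
and holomorphic for $s\in\cc$ and $w'$ in a fixed complex ball about $w_0$. As $\Theta_s$
is meromorphic, $u_s$ extends to a meromorphic family, $s\in\cc$, of holomorphic functions
on that ball. So near $w_0$,
\[
u_s(x,y)=\sum_{l\ge0}x^{2l}a_l(s,y).
\]

Next we compute the coefficients. It suffices to do so for large $\re s$. From \eqref{R0},
\eqref{images} and the second identity in \eqref{equiv},
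\[
h_s:=\Gamma(s-\tfrac n2+1)\,a_0(s,\cdot)=\frac{\Gamma(s)}{2\pi^{n/2}}\,\Theta_s^\pl\phi_f(s)
\]
at real points near $\xi_0$. The equation $(\Delta-s(n-s))(x^su_s)=0$, which holds near
$w_0$, gives $4l(s-\frac n2+l)a_l=\Delta_ya_{l-1}$. Therefore
\begin{equation}\label{al}
a_l(s,\cdot)=\frac{\Delta_y^lh_s}{4^l\,l!\,\Gamma(s-\frac n2+1+l)} .
\end{equation}

The coefficients of the polar part of $h_s$ at $s_0$ are holomorphic near $\xi_0$. By
hypothesis they vanish at real points, so they are zero. Since $1/\Gamma$ is entire,
\eqref{al} shows that no $a_l$ has a pole at $s_0$, and hence neither has $u_s$. If
$R_X(s)f^\Gamma$ had a pole at $s_0$, its leading Laurent coefficient would thus be a
nonzero solution of $(\Delta_X-s_0(n-s_0))u=0$ vanishing on an open set. This is
impossible, because such solutions are real analytic and $X$ is connected.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof.sec}
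Apply Proposition~\ref{det} with $d=n$ and $K=K_0$, and let $|s_0-n/2|\le R$. Then
$|s_0-N|\le N+R$. Since $C_0^\infty(X)$ is dense in $L^2_{\rm comp}(X)$, the rank $m(s_0)$
is at most the codimension of the space of $f\in C_0^\infty(\hh^{n+1})$ for which
$R_X(s)f^\Gamma$ is holomorphic at $s_0$.

If $s_0\notin-\nn_0$, then $\Gamma(s)\phi_f(s)$ is a holomorphic germ at $s_0$ which
depends linearly on $f$. Lemma~\ref{link} and Proposition~\ref{det}(ii) give
\[
m(s_0)\le\ord_{s_0}\det M .
\]
If $s_0=-l$ with $l\in\nn_0$, then $\phi_f(-l)$ is a polynomial on $\rr^n$ of degree at
most $2l$. It vanishes for $f$ in a subspace of codimension at most $(2l+1)^n$, and on that
subspace $\Gamma(s)\phi_f(s)$ is again holomorphic. Thus
\[
m(-l)\le\ord_{-l}\det M+(2l+1)^n .
\]
Summing, and using Proposition~\ref{det}(i), we get for large $R$
\[
N_X(R)\le CR^n\Lambda_X(2R)+CR^{n+1}.
\]
Since $R\le\Lambda_X(2R)$ by \eqref{Lprop}, both inequalities of the theorem follow for
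large $R$. A bounded range of $R$ is absorbed into the constants. \qed

\medbreak
We end with two remarks. If there are no cusps, $T_s$ is a finite sum of norm at most
$C^N$. One can then take $q=1$, and the proof gives the bound $\mc{O}(R^{n+1})$ of
\cite{PP}. Second, the argument contains the meromorphic continuation of $R_X(s)$ on
$C_0^\infty(X)$, so it does not rest on the parametrix of \cite{GM} either. Indeed,
$x^{-s}R_0(s)f$ extends evenly to a smooth function on $\rr^{n+1}$ by \eqref{R0}, and
$R_X(s)f^\Gamma=x^s\Theta_s(x^{-s}R_0(s)f)$ with $d=n+1$.

\appendix
\section{Lattice sum estimates}

\begin{lemma}\label{lattice}
Let $W\subset\rr^d$ be compact, let $|\alpha|<N$, and define $\zeta_\alpha$ by
\eqref{zeta} for $\re s>d$. Then $q(s)\zeta_\alpha(s,\eta)$ extends holomorphically to
$s\in D_R$ and $\eta\in\cc^d$ with $\operatorname{dist}(\eta,W)<1/4$. It is bounded there
by $e^{C\Lambda_X(2R)}$, uniformly in $\alpha$.
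\end{lemma}

\begin{proof}
Write $\eta=(y,z)$ and $\eta^\alpha=y^{\alpha'}z^\beta$, and put $m:=|\alpha'|$,
$\sigma:=s+|\alpha|$. By our choice of coordinates,
$(A_vy)^{\alpha'}=e^{i\omega_0\cdot v}y^{\alpha'}$ for some $\omega_0\in\rr^k$. Expand
$y^{\alpha'}$ in harmonic polynomials times powers of $y^2$ (first separating the powers of
$x$ if $d=n+1$). The expansion is unique, so each term transforms by the same character.
Hence every $\omega\in\omega_0+2\pi V^*$ is a frequency of some degree $m'\le m$. Here
$V^*$ is the lattice dual to $V$.

For $t\in\rr^k$ set
\[
F_\sigma(t):=\big(1+y^2+(z+t)^2\big)^{-\sigma}(z+t)^\beta,
\]
so that $\zeta_\alpha=y^{\alpha'}\sum_ve^{i\omega_0\cdot v}F_\sigma(v)$. Let $t'\in\cc^k$
satisfy $|t'-t|\le c\brak{t}$ with $c$ small, and put $\eta':=(y,z+t')$. Then both
$|1+\eta'^2|$ and $\re(1+\eta'^2)=1+|\re\eta'|^2-|\im\eta'|^2$ are comparable to
$\brak{t}^2$. Thus $|F_\sigma(t')|\le C^N\brak{t}^{-2\re s-2m-|\beta|}$. By Cauchy's
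inequalities, the derivatives in any unit direction $e$ satisfy
\begin{equation}\label{symbol}
|\pl_e^\ell F_\sigma(t)|\le C^{N+\ell}\,\ell!\,\brak{t}^{-2\re s-2m-\ell},\qquad s\in D_R.
\end{equation}
For $\re s>d$ we may therefore apply Poisson summation:
\[
\zeta_\alpha(s,\eta)=\frac{y^{\alpha'}}{\operatorname{vol}(\rr^k/V)}
\sum_{\omega\in\omega_0+2\pi V^*}I_\omega(\sigma),\qquad
I_\omega(\sigma):=\int_{\rr^k}e^{i\omega\cdot t}F_\sigma(t)\,dt .
\]

\emph{Case I}: $\omega\ne0$. Integrate by parts $\ell$ times in the direction of $\omega$.
If $\ell\ge3R-2m+k+1$, then \eqref{symbol} shows that $I_\omega$ extends holomorphically to
$s\in D_R$, with
\[
|I_\omega|\le C^{N+\ell}\,\ell!\,|\omega|^{-\ell}.
\]
For $|\omega|\ge1$ take $\ell=\lfloor4R\rfloor$. These terms add up to at most $N^{CN}$.
For the boundedly many $\omega$ with $0<|\omega|<1$, take
$\ell=\max(0,\lfloor4R-2m\rfloor)$. Then either $\ell=0$, or $m'\le2R$ and, by
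\eqref{Lprop},
\[
|\omega|^{-\ell}\le|\omega|^{-2(2R-m')}\le e^{\Lambda_X(2R)}.
\]

\emph{Case II}: $\omega=0$. For $\re s>d$ the divergence of the vector field
$(z+t)F_\sigma(t)$ has integral zero. This says that
\[
(2\sigma-k-|\beta|)\,I_0(\sigma)=2\sigma(1+y^2)\,I_0(\sigma+1).
\]
Apply this identity $N$ times. The integral $I_0(\sigma+N)$ converges for all $s\in D_R$,
and is bounded by $C^N$. The denominators which arise are $2s+2m+|\beta|-k+2l$ with
$0\le l<N$, and these are distinct factors of $q(s)$. So $q(s)I_0(\sigma)$ is holomorphic
on $D_R$ and bounded by $N^{CN}$.

Since $|q(s)y^{\alpha'}|\le N^{CN}\le e^{C\Lambda_X(2R)}$, the two cases prove the lemma.
\end{proof}

\end{document}
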